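# 𝒜 = 𝒰 for moduli of G-local systems: the quantum case and the case of one marked point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected simple group and $\Sigma$ an unpunctured marked surface. We prove that the Goncharov–Shen quantum cluster algebra of $(G,\Sigma)$ equals its upper cluster algebra over $\mathbb Z[q^{\pm1/2}]$ when $\Sigma$ has at least two marked points. We prove the classical equality over $\mathbb Z$ for every $\Sigma$, including surfaces with one marked point. This settles two problems of Ishibashi, Oya and Shen.

## 1. Introduction

Throughout, $\Sigma$ is a connected, compact, oriented, triangulable marked surface. It has no punctures, and every boundary component has a marked point. The moduli space of decorated twisted $G$-local systems on $\Sigma$ has a cluster structure [GS]. This gives a cluster algebra $\mathscr A$ inside an upper cluster algebra $\mathscr U$, with frozen variables inverted.

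### Previous results

- For $SL_2$ and at least two marked points, Muller proved $\mathscr A=\mathscr U$ and its quantum version [M1, M2]. Canakci, Lee and Schiffler treated one marked point for $SL_2$ [CLS].
- Ishibashi, Oya and Shen proved $\mathscr A=\mathscr U$ over $\mathbb C$ for at least two marked points and $G\ne E_8,F_4,G_2$ [IOS]. They left the quantum analogue open, and stated the expectation that [CLS] extends to every $G$.
- The proof in [IOS] needs $\mathbb C[G]$ to be generated by generalized minors. Oya proved this for $E_8$ and $G_2$ [O], and Desmet and Dey for $F_4$ [DD].
- In higher rank, the quantum equalities known to me concern discs. They cover double Bruhat and Bott–Samelson cells [GY, Q], polygons for $SL_n$ [HW, CHW], and the quadrilateral for general $G$ [IO].

### New results

Put $\mathbb A=\mathbb Z[q^{\pm1/2}]$.

**Theorem A.** *Suppose $\Sigma$ has at least two marked points. For every $G$ and every compatible quantization (§2.1), the quantum cluster algebra of $(G,\Sigma)$ equals the quantum upper cluster algebra over $\mathbb A$.*

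**Theorem B.** *For every $G$ and every $\Sigma$, including those with exactly one marked point, the classical algebras satisfy $\mathscr A=\mathscr U$ over $\mathbb Z$.*

**Theorem C.** *For every $G$, the integral quantized coordinate ring $\mathcal O_q(G)_{\mathbb A}$ equals the Berenstein–Zelevinsky quantum cluster algebra over $\mathbb A$, with frozen variables not inverted.*

Theorem C is new in types $G_2$, $F_4$ and $E_8$. It was known for $G_2$ after inverting $q^2+1$, and for $E_8$ and $F_4$ over $\mathbb Q(q^{1/2})$ [OQY, D]. We do not treat punctures, or the quantum algebra with one marked point.

### Method

We start from Oya's idea [O]. Every generalized minor is a cluster variable. The remaining matrix coefficients of the quasi-minuscule module $V$, those involving weight zero, can be eliminated using an equivariant map on $V\otimes V$.

We carry out this elimination only up to a finite extension. In that form it works over $\mathbb A$ in all types. It gives a partition of unity by minors, which lets us cut the surface. For one marked point, we obtain a partition of unity from valuations instead.

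The use of the braiding in the elimination comes from [OQY, D], and the ordering of matrix coefficients from Joseph [J]. Covering by freezings is Muller's method.

## 2. Conventions and quoted results

Let $I$ index the simple roots, and put $c_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ and $\alpha_{i^*}=-w_0\alpha_i$. Short roots have squared length $2$.

### 2.1. Seeds

A seed $\mathbf s$ has a lattice $L$ with a basis $e_a$ indexed by vertices. Each vertex is mutable, invertible frozen, or non-invertible frozen. The exchange matrix has linearly independent columns $b_k\in L$, one for each mutable $k$. Its mutable rows form the *principal part*.

Each mutable vertex $k$ below has a level $i\in I$, and we put $d_k=(\alpha_i,\alpha_i)/2$. An integral skew form $\Lambda$ is *compatible* if $\Lambda(b_k,e_a)=c\,d_k\delta_{ka}$ for a constant $c$. We allow $\Lambda=0$, which gives the classical algebras over $\mathbb Z$, tensored with $\mathbb A$. The quantum torus has basis $X^m$, $m\in L$.

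The algebra $\mathscr A(\mathbf s)$ is generated by the cluster variables, the frozen variables, and the inverses of the invertible frozen variables. The algebra $\mathscr U(\mathbf s)$ consists of the elements that are Laurent in every cluster and polynomial in the non-invertible frozen variables. We use the Laurent phenomenon $\mathscr A\subset\mathscr U$ and the following criterion [BZ, §5].

**(L)** An element of the initial torus is Laurent in the cluster mutated at $k$ if and only if, for each $m>0$, its coefficient of $x_k^{-m}$ is divisible by a certain product of $m$ binomials $1+q^{\bullet}X^{b_k}$. The powers of $q$ depend only on $m$ and $cd_k$.

Here $q^\bullet$ denotes an unspecified power of $q$. We write $\doteq$ for equality up to $q^\bullet$ and a monomial in invertible frozen variables.

### 2.2. Words

Here the Cartan matrix may be reducible. A *word* is a sequence of positive letters $i$ and negative letters $\bar i$, with $i\in I$.

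Draw a horizontal line for each level $i$, and cut it at every letter $i$ or $\bar i$. The segments are the vertices. Bounded segments are *interior*, and the others are *ends*. A *gap* is a position between consecutive letters, or at an extremity of the word. It meets one vertex of each level.

Suppose a positive letter separates vertices $l$ (left) and $r$ (right). It contributes an arrow $r\to l$, and half-arrows $l\to t\to r$ for the current vertex $t$ of every other level. A negative letter contributes the opposite arrows. An arrow $a\to a'$ adds $1$ to $b_{aa'}$ and $-1$ to $b_{a'a}$. A half-arrow from level $i$ to level $j$ adds $-c_{ij}/2$ and $c_{ji}/2$ instead. On surfaces, some positive letters also carry a *base vertex* $e$, with arrows $l\to e\to r$.

There are two kinds of *moves* [FG; SW, §3].

- A *shuffle* interchanges adjacent letters of opposite signs. If their levels differ, the matrix is unchanged. For $\bar i\,i\leftrightarrow i\,\bar i$, let $a,k,a'$ be the three vertices of level $i$. The shuffle is the mutation at $k$, with exchange monomials
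$$x_ax_{a'}\qquad\text{and}\qquad x_e\prod_{j\ne i}x_{t_j}^{-c_{ji}}.\tag{1}$$
Here $x_e=1$ if there is no base vertex. This is immediate from the arrows above.
- A *braid move* on consecutive letters of one sign, with base vertices ignored, is a sequence of mutations at interior vertices of that subword.

A mutation inside a piece commutes with gluing, provided gluing does not identify an in-neighbour of the mutated vertex with an out-neighbour.

Call a word *full* if its positive letters and its negative letters each form a reduced word of $w_0$. Any two full words are connected by moves.

**(Q)** Let $G$ be simple. The Berenstein–Zelevinsky seed $\mathbf s_G$ of a full word has the matrix of that word, up to an immaterial overall sign. Its ends are non-invertible frozen. The variables in a gap are, up to $q^\bullet$, the quantum minors $\Delta_{u\varpi_j,v\varpi_j}$. Here $u$ is the product of the negative letters left of the gap, and $v^{-1}$ is the product of the positive letters right of it. These seeds are related by the moves ([QY], with [SW] and [BZ, Theorem 6.1]). Moreover $\mathcal O_q(G)_{\mathbb A}=\mathscr U(\mathbf s_G)$ [OQY, Theorem A].

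Every pair $(u,v)$ occurs at a gap of some full word, as in [O].

### 2.3. Surfaces

Picture a word as a strip of thin triangles. A positive letter has its short side at the bottom, and a negative letter has it at the top. A half-turn reverses the word, changes its signs, and replaces each level $j$ by $j^*$. It preserves the matrix.

For each triangle of a triangulation, choose an apex and a reduced word of $w_0$. Draw this word as a fan with its short sides along the base. Goncharov and Shen add $|I|$ base vertices, each attached to one letter, and some arrows among them. Each side now carries $|I|$ vertices. They glue the triangles along these vertices, add the matrices, and freeze the boundary vertices [GS; GK, §5].

**(S1)** A change of apex or reduced word is a sequence of mutations at interior vertices of the triangle. All triangulations give mutation-equivalent seeds [GS].

**(S2)** The exchange matrix has full rank. Over $\mathbb C$, the classical algebra $\mathscr U$ is the ring of regular functions on the locus of the moduli space where the flags at the ends of each boundary interval are generic [IOS, Theorem 4.3 and Lemma 4.4].

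A *striped triangulation* is obtained by inserting an arbitrary word along each edge. On a boundary edge the word is attached outside, and the vertices at its free end are frozen.

A thin triangle adjacent to a triangle of the triangulation has its short side at one corner of that triangle. Make this corner the apex. The thin triangle is then a negative letter next to a positive word, and shuffles carry it to the other side at this corner. We call this *pushing*.

Different sides of a triangle carry different vertices, and no triangle is glued to itself. So pushing is a sequence of mutations.

## 3. Freezing, coefficients and words

**Lemma 1.** *Let $x$ be a product of some variables of $\mathbf s$. Let $\mathbf s^\dagger$ be obtained by declaring them invertible frozen.*

*(a) If $\mathscr A(\mathbf s^\dagger)=\mathscr U(\mathbf s^\dagger)$, then $x$ is locally nilpotent on the left $\mathscr A(\mathbf s)$-module $\mathscr U(\mathbf s)/\mathscr A(\mathbf s)$.*

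*(b) If $x$ is not locally nilpotent on an $\mathscr A(\mathbf s)$-module $M$, then $M[x^{-1}]$ is a nonzero $\mathscr A(\mathbf s^\dagger)$-module.*

*Proof.* The variables of all seeds of $\mathbf s^\dagger$, together with the old inverses, generate a subalgebra $\mathscr A'\subset\mathscr A(\mathbf s)$. The element $x$ $q$-commutes with these generators, and $\mathscr A(\mathbf s^\dagger)=\mathscr A'[x^{-1}]$. For (b), localize $M$ as an $\mathscr A'$-module. For (a), use $\mathscr U(\mathbf s)\subset\mathscr U(\mathbf s^\dagger)$. ∎

### Change of coefficients

The following construction is standard; compare [Fr, Q].

The column $b_k$ of a word has entry $\pm1$ at the next vertex of its level. It has no entry at vertices that start further right. So the columns are part of a basis of the lattice $L_0$ of the word, even if the left ends are deleted.

Let $\pi:L_0\to L$ send interior vertices injectively to mutable vertices of $\mathbf s$, and send ends to other vertices or to $0$. Suppose that $\pi(b_k)\equiv b_{\pi k}$ modulo the invertible frozen coordinates. We can then choose $\psi\equiv\pi$ with $\psi(b_k)=b_{\pi k}$. The form $\psi^*\Lambda$ is compatible, and $X^m\mapsto X^{\psi(m)}$ is a ring homomorphism.

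By induction on mutations, this homomorphism sends a cluster variable to the corresponding variable of $\mathbf s$ times a monomial in the images of the ends, up to $\doteq$. The monomial is trivial if no in-neighbour is identified with an out-neighbour along the mutation sequence.

In general its exponents at non-invertible variables are nonnegative. Indeed, cluster variables are polynomial in the frozen variables, and they are divisible by none of them by the separation formula [FZ2]. So the cluster algebra of the word maps into $\mathscr A(\mathbf s)$.

The next lemma is essentially known [SW, Q]. We prove the form we need.

**Lemma 2.** *Suppose the principal part of $\mathbf s$ is that of a word. Suppose also that either all frozen vertices are invertible, or the non-invertible ones are the right ends of the levels occurring in the word, with the same rows as in the word. Then $\mathscr A(\mathbf s)=\mathscr U(\mathbf s)$.*

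*Proof.* Changing the sign of the first letter affects only entries at left ends. Using this and shuffles, we may assume all $n$ letters are positive. Delete the left ends, and let $x_p$ be the variable just right of letter $p$.

First consider this matrix itself, with non-invertible right ends and any compatible form. Let $\mathscr A_n$ be its cluster algebra. Let $P_n\supset\mathscr A_n$ consist of the elements of the torus that are polynomial in the right ends and satisfy (L) at every mutable vertex. We prove $P_n=\mathscr A_n$ by induction on $n$.

If the level $i$ of the last letter is new, then $P_n=\sum_jx_n^jP_{n-1}$ and we are done. Otherwise let $k$ be the previous letter of level $i$. Only the column $b_k$ involves $x_n$.

There is a cluster variable
$$z=q^\bullet x_k^{-1}x_n+(\text{terms free of }x_n).$$
To find it, make the first $n-1$ letters negative by sign changes and shuffles among them. The variables of level $i$ are then $a_0=1,a_1,\dots,a_m=x_k$ and $a'_{m+1}=x_n$. Shuffle the last letter to the front. By (1),
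$$a_ja_j'=q^\bullet a_{j-1}a'_{j+1}+(\text{a term free of }x_n)\qquad(j=m,\dots,1).$$
So $z=a_1'$ has the required form.

Now let $y=\sum_{j=0}^{a}x_n^jy_j\in P_n$. A nonzero multiple of $m$ binomials $1+q^\bullet X^{b_k}$ has extreme $x_n$-degrees differing by at least $m$. So by (L), the pole of $y$ in $x_k$ has order at most $a$.

Thus $x_k^ay_a\in P_{n-1}=\mathscr A_{n-1}\subset\mathscr A_n$. Subtracting $q^\bullet z^ax_k^ay_a$ from $y$ lowers $a$. Repeating this gives $y\in\mathscr A_n$.

For general $\mathbf s$, choose $\psi$ as above. Split $y\in\mathscr U(\mathbf s)$ by cosets of $\sum\mathbb Zb_k$. Each component satisfies (L). After multiplication by an invertible frozen monomial, it is supported on a coset meeting $\psi(L_0)$. By full rank and (L), it lifts to $P_n=\mathscr A_n$. So it lies in $\mathscr A(\mathbf s)$. ∎

## 4. Eliminating the zero weight

Let $G$ be simple and let $\lambda$ be its dominant short root. Let $V$ be the standard $\mathbb A$-form of the quantum group module of highest weight $\lambda$.

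The nonzero weights of $V$ form the orbit $W\lambda$, and their weight spaces are spanned by extremal vectors $v_\mu$. The space $V_0$ is spanned by the vectors $t_i=F_iv_{\alpha_i}$, for $\alpha_i$ short. Also $E_iv_{-\alpha_i}$ is a unit multiple of $t_i$.

Let $C\subset\mathcal O_q(G)_{\mathbb A}$ be the span of the matrix coefficients of $V$. Let $\mathcal D\subset C$ be the set of minors $\Delta_{\mu,\nu}$ with $\mu,\nu\in W\lambda$. Let $\mathcal B$ and $\mathcal B_0$ be the algebras generated by $C$ and $\mathcal D$.

**Lemma 3.** *The algebra $\mathcal B$ is a finitely generated right $\mathcal B_0$-module. For every $m\ge1$,*
$$1\in\sum_{\Delta\in\mathcal D}\mathcal B\,\Delta^m\qquad\text{and}\qquad1\in\sum_{\Delta\in\mathcal D}\Delta^m\,\mathcal B .$$

*Proof.* Let $C^n$ be the span of products of $n$ elements of $C$. The invariant bilinear form on $V$ takes a unit value on $v_\lambda\otimes v_{-\lambda}$, so $1\in C^2$. It therefore suffices to prove
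$$C^n=\sum_{\Delta\in\mathcal D} C^{n-m}\Delta^m\qquad(n\gg0)\tag{2}$$
and its mirror image, which has the same proof.

The quotients of the two sides of (2) are finitely generated $\mathbb A$-modules. Their supports form a decreasing chain of closed subsets of the Noetherian space $\operatorname{Spec}\mathbb A$. So it suffices to prove (2) in
$$H=\bigoplus_nC^n\otimes_{\mathbb A}\Bbbk$$
for every algebraically closed field $\Bbbk$ over $\mathbb A$.

*Step 1: the braiding.* Let $\check R$ be the braiding of $V\otimes V$. On vectors $x,y$ of weights $\mu,\nu$, it gives $q^{(\mu,\nu)}y\otimes x$ plus terms in which $x$ is raised and $y$ is lowered. For $\check R^{-1}$ the exponent and the directions are reversed.

By the product formula for the quasi-$R$-matrix, the additional terms are divisible by $q-q^{-1}$. Hence
$$\Omega=\frac{\check R-\check R^{-1}}{q-q^{-1}}$$
is a module endomorphism defined over $\mathbb A$. It has the following properties.

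1. The $V_0\otimes V_0$-component of $\Omega(v_{\alpha_i}\otimes v_{-\alpha_i})$ is a unit times $t_i\otimes t_i$.
2. On $v_\nu\otimes v_\nu$, the operators $\check R$ and $\Omega$ act by $q^2$ and $q+q^{-1}$.
3. For $v\in V_0$, the $V_0\otimes V_0$-components of $\check R(v\otimes v)$ and $\Omega(v\otimes v)$ are $v\otimes v$ and $0$.

*Step 2: ordering.* Decompose $C$ into blocks indexed by the row and column weights $(\mu,\nu)$. Choose a linear function $h(\mu,\nu)$ close to $\operatorname{ht}(\mu-\nu)$ that separates the blocks. List the blocks as $C_1,C_2,\dots$ in increasing order of $h$.

Equivariance of $\check R$ gives, for $a\in C_j$ and $b\in C_l$,
$$ab-q^{n_{jl}}ba\in C_{<j}C+CC_{<j}.\tag{3}$$
By induction on $j$, we get $C_{\le j}C=CC_{\le j}$.

*Step 3: a block $C_j$ with $\mu=0$ or $\nu=0$ is nilpotent in $H/(C_{<j})$.* Let $D$ be the subalgebra it generates there. A nonzero product of $n$ generators in $H/(C_{<j})$ has $h$-degree at least $nh(\mu,\nu)$, with equality only if all factors lie in $C_j$. So $D$ is also the quotient of $H$ by all the other blocks.

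Suppose $D$ is infinite-dimensional. If $q^{n_{jj}}\ne1$, its generators skew-commute and square to zero, which is impossible. So $D$ is commutative, and it has a character that is nonzero in degree one.

This character defines a nonzero $Y\in\operatorname{End}(V_\Bbbk)$ that maps weight $\nu$ to weight $\mu$ and kills the other weight spaces. The operator $Y\otimes Y$ commutes with $\check R$ and $\Omega$.

Suppose $\nu=0$. Choose a covector $\eta$ with $\xi=\eta Y\ne0$. Since $Yv_{\alpha_i}=0$, the covector $\xi\otimes\xi$ kills $\Omega(v_{\alpha_i}\otimes v_{-\alpha_i})$. Property 1 gives $\xi(t_i)=0$ for all short $\alpha_i$. So $\xi=0$, a contradiction.

Suppose $\nu\ne0=\mu$, and put $v=Yv_\nu\neq 0$. Properties 2 and 3 give $q^2=1$ and $q+q^{-1}=0$. So $\Bbbk$ has characteristic $2$ and $q^{1/2}=1$, and we are in the classical setting.

The Cartan component of $V^{\otimes n}$ is an $\mathbb A$-direct summand [Lu, §§27.1, 27.3], and it contains $v_\nu^{\otimes n}$. Its reduction is therefore preserved by $Y^{\otimes n}$ and contains $v^{\otimes n}$.

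Hence every homogeneous polynomial vanishing on $Gv_\lambda$ vanishes at $v$, so $v\in Gv_\lambda$. But a weight vector in $Gv_\lambda$ has extremal weight. This is a contradiction.

*Step 4: proof of (2).* Put $Q=H/\sum H\Delta^m$. By (Q), each $\Delta\in\mathcal D$ is a monomial in a quantum torus containing $\mathcal B$. So each $y\in C^n$ is killed by a product of operators $y\mapsto\Delta y-q^\bullet y\Delta$. Thus $\Delta^py\in H\Delta$ for some $p$. Iterating shows that $\Delta$ is locally nilpotent on $Q$.

Suppose $Q$ is infinite-dimensional. Graded submodules of finite codimension are finitely generated. So Zorn's lemma gives an infinite-dimensional graded quotient $Q'$ whose proper graded quotients are all finite-dimensional.

The vectors of $Q'$ killed by $C_{<j}$ form a graded submodule, by Step 2. On this submodule, $C_j$ either acts nilpotently by Step 3, or is spanned by one locally nilpotent operator. By induction on $j$, some nonzero homogeneous vector of $Q'$ is killed by all of $C$. The quotient by its span is infinite-dimensional, a contradiction. ∎

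## 5. The covering by minors

Say that $\mathbf s$ *contains a band* if there is a map $\pi$ from the vertices of a full word to the vertices of $\mathbf s$ such that:

- interior vertices go to mutable vertices;
- $\pi$ is injective, except that it may identify the two ends of a level;
- $\pi(b_k)\equiv b_{\pi k}$ modulo invertible frozen coordinates, for every interior $k$.

Moves of the word are then mutation sequences of $\mathbf s$, and they preserve this property. Indeed, in a shuffle the only neighbours that can be identified are $a$ and $a'$, and they lie in the same monomial of (1). The subword of a braid move never contains all the letters of a level, so its vertices stay distinct.

**Proposition 4.** *Suppose $\mathbf s$ contains a band, and let $M$ be a nonzero left $\mathscr A(\mathbf s)$-module. After suitable moves, the product of the variables in some gap is not locally nilpotent on $M$.*

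*Proof.* We use induction on $|I|$; the case $I=\emptyset$ is trivial.

If the Cartan matrix is reducible, the word separates into two independent words. Apply the induction hypothesis to the first. Freeze the resulting gap and localize $M$ by Lemma 1(b). Then apply the hypothesis to the second. So we may assume $G$ is simple.

*Step 1: transport from $\mathbf s_G$.* Choose $\psi$ as in §3. Let $\Lambda_0$ be the form of $\mathbf s_G$, with constant $c_0\neq0$. The form $\psi^*\Lambda-(c/c_0)\Lambda_0$ has every $b_k$ in its kernel. So it descends to the grading group $L_0/\sum\mathbb Zb_k$, and all cluster variables are homogeneous for this grading.

Adjoin a root of $q$ if necessary, and define
$$\Psi(q^aX^m)=q^{ac/c_0}X^{\psi(m)}.$$
This map is multiplicative up to $q^\bullet$ on homogeneous elements. By §3, it sends $\mathscr A(\mathbf s_G)$ into $\mathscr A(\mathbf s)$. It sends $\Delta_{u\varpi_j,v\varpi_j}$ to the variable of level $j$ in any gap labelled $(u,v)$, up to $\doteq$.

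*Step 2: it suffices to find $\Delta\in\mathcal D$ such that $\Psi(\Delta)$ is not locally nilpotent on $M$.* Let $J\subsetneq I$ consist of the $j$ with $\langle\alpha_j^\vee,\lambda\rangle=0$. Write $\Delta=\Delta_{u\lambda,v\lambda}$, with $u$ and $v$ minimal in their cosets modulo $W_J$. Then $\Delta$ is a product of positive powers of the minors $\Delta_{u\varpi_j,v\varpi_j}$ with $j\notin J$.

Let $w_J$ be the longest element of $W_J$. There are reduced words of $w_0$ passing through $u$ and $uw_J$, and through $v$ and $vw_J$. So some full word has a consecutive full subword of type $J$, along which the variables of the other levels are these minors.

Freeze those variables. The subword is a band in the resulting seed. Apply the induction hypothesis to the localization of $M$. This produces the required gap.

*Step 3: $\mathcal B\subset\mathscr A(\mathbf s_G)$.* Put $M_G=\mathscr U(\mathbf s_G)/\mathscr A(\mathbf s_G)$. Freezing a gap of $\mathbf s_G$ cuts the word in two. Reverse the left half and change its signs, which preserves its matrix. The two halves then form one word for two copies of the Cartan matrix, and the non-invertible frozen vertices are its right ends.

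By Lemmas 2 and 1(a),
$$\text{every gap product is locally nilpotent on }M_G.\tag{4}$$
By Step 2 applied to $\mathbf s_G$, every $\Delta\in\mathcal D$ is locally nilpotent on $M_G$.

Now $\mathcal B\subset\mathscr U(\mathbf s_G)$ by (Q). By Lemma 3, $\mathcal B$ is a finitely generated right module over $\mathcal B_0\subset\mathscr A(\mathbf s_G)$. So there is one $m$ with $\Delta^m\mathcal B\subset\mathscr A(\mathbf s_G)$ for all $\Delta\in\mathcal D$. Lemma 3 then gives
$$\mathcal B=\sum_\Delta\Delta^m\mathcal B\subset\mathscr A(\mathbf s_G).$$

*Step 4: conclusion.* For each $m$, we now have $1=\sum a_\Delta\Delta^m$ with $a_\Delta\in\mathscr A(\mathbf s_G)$. We may take the $a_\Delta$ homogeneous. Applying $\Psi$ gives
$$1\in\sum_\Delta\mathscr A(\mathbf s)\,\Psi(\Delta)^m.$$
Adjoining a root of $q$ is a free extension, so it does not affect this conclusion. Thus the $\Psi(\Delta)$ cannot all be locally nilpotent on $M\ne0$, and Step 2 finishes the proof. ∎

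**Proof of Theorem C.** Proposition 4 and (4) give $M_G=0$. Now use (Q). ∎

## 6. Proof of Theorem A

In this section we also allow a bigon, triangulated by a single edge. Theorem A is the case of the following statement in which all inserted words are empty.

**Proposition 5.** *Suppose $\Sigma$ has at least two boundary intervals. It has a triangulation $\mathcal T$ with the following property. If $\mathbf s$ has the principal part of a striped version of $\mathcal T$, and all its frozen vertices are invertible, then $\mathscr A(\mathbf s)=\mathscr U(\mathbf s)$.*

*Proof.* We use induction on $1-\chi(\Sigma)$.

If $\Sigma$ is a disc, take the triangulation in which all triangles share one apex. Push the thin triangles off the bases. The base vertices are then frozen, so the principal part is that of one word. Lemma 2 applies.

Otherwise there is a non-separating simple arc joining two different boundary intervals. Indeed, either we can join two boundary components, or the arc can run over a handle. Cutting along it gives a connected surface $\Sigma'$ with two new boundary intervals and $\chi(\Sigma')=\chi(\Sigma)+1$.

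Let $\mathcal T'$ be the triangulation of $\Sigma'$ given by induction. We recover $\Sigma$ by gluing a quadrilateral along the two new intervals. Its other two sides are the original boundary intervals. Adding a diagonal defines $\mathcal T$.

Given a striped version of $\mathcal T$, push the thin triangles off these two boundary sides. Make these sides the bases of their triangles. The quadrilateral is now a word consisting of a reduced word of $w_0$, the word on the diagonal, and a reduced word of $w_0$ of the opposite sign.

Shuffle the letters on the diagonal out to the lateral sides, each passing through the reduced word of the opposite sign. What remains is a full word, and it is a band. Its ends can be identified only when $\Sigma'$ is a bigon, and then only within a level.

Suppose $M=\mathscr U(\mathbf s)/\mathscr A(\mathbf s)$ is nonzero. By Proposition 4, after some moves there is a gap whose product is not locally nilpotent on $M$.

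Freeze this gap. The two halves of the band become parts of the words on the two new boundary intervals of $\Sigma'$. So the new principal part is that of a striped version of $\mathcal T'$. By induction and Lemma 1(a), the gap product is locally nilpotent on $M$. This is a contradiction. ∎

## 7. Proof of Theorem B

With at least two marked points, take $\Lambda=0$ in Proposition 5. From now on $\Sigma$ has one marked point and genus $g\ge1$, and all algebras are classical over $\mathbb Z$.

### 7.1. The moduli space and its functions

Regard $G$ as a split group over $\mathbb Z$, with Borel subgroup $B=TN$ and standard lifts $\bar w$ of Weyl group elements. For decorated flags $F=hN$ and $F'=h'N$, put
$$\langle F,F'\rangle_j=\Delta_{w_0\varpi_j,\varpi_j}(h^{-1}h')=\pm\langle F',F\rangle_{j^*}.$$

Up to signs, the cluster variables of a triangle are as follows [GS, §5].

- The base variables are the pairings of the two flags at the ends of the base.
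- The reduced word determines a chain of decorated flags along the base. It depends regularly on the generic pair of end flags.
- Consecutive flags $hN,h'N$ across a letter $i$ satisfy $h^{-1}h'\in N\bar s_i\alpha_i^\vee(x_e)N$, with $x_e$ as in (1).
- The variables in a gap are the pairings of the apex flag with the corresponding flag of the chain.

Fix a framing of $\Sigma$ to untwist the local systems; this changes the functions only by signs. Let $z\in\pi_1(\Sigma)$ be the boundary loop. The flags at the lifts of the marked point are $\gamma F$, for $\gamma\in\pi_1(\Sigma)$.

The generic pair $(F,zF)$ is equivalent, by a unique element of $G$, to a pair $(N,\bar w_0tN)$. So the locus in (S2) is
$$\mathcal X=\{\rho\in\operatorname{Hom}(\pi_1(\Sigma),G):\ \rho(z)=\bar w_0tn,\ t\in T,\ n\in N\}.$$
This is an affine scheme over $\mathbb Z$. We write $\gamma$ for $\rho(\gamma)$.

The frozen variables are $\pm\varpi_j(t)$. Let $\Upsilon$ be the group generated by them and $-1$. The chain along the boundary consists of the flags $\bar wN$, where $w$ runs over the prefixes of the reduced word, up to factors in $T(\Upsilon)$.

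Let $S$ be the set of $\gamma$ such that $(F,zF,\gamma F)$ is a lift of the boundary triangle of some triangulation. Equivalently, $\gamma\ne1,z$, and $\gamma$ is represented by a simple arc from the midpoint of the boundary interval to the marked point.

Rotating the boundary by a half-turn exchanges these two points, which shows that
$$\gamma\in S\ \Longrightarrow\ \gamma^{-1}z\in S.\tag{5}$$

Present $\Sigma$ as a $(4g+1)$-gon. Then $z=c_1\cdots c_{4g}$, where each standard generator and its inverse occur once. The proper prefixes $c_1\cdots c_k$ lie in $S$. Together with $z$, they generate $\pi_1(\Sigma)$. By (5), the proper suffixes lie in $S$ too.

The description of the variables gives:

**(F)** For $\gamma\in S$ and $w\in W$, the minors $\Delta_{w\varpi_j,\varpi_j}(\gamma)$, $j\in I$, are up to $\Upsilon$ the variables in one gap of the boundary triangle, for a suitable reduced word.

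### 7.2. Moving letters around the boundary

No mutable vertex is isolated in the principal part. For $SL_2$ this holds because the arrows of an unpunctured triangulation do not cancel. In higher rank, put the apex of a triangle between two internal sides. Every interior vertex then has a mutable neighbour on its level. So does a given vertex on those sides, if we choose a reduced word in which its level occurs twice. Being isolated is invariant under mutation, so the claim holds in all seeds.

The next lemma lets us ignore signs and frozen factors.

**Lemma 6.** *Suppose $f_j\in\Upsilon x_j$ for all mutable $j$ in some seed, and*
$$f_kf'=\epsilon_1\prod_jf_j^{[b_{jk}]_+}+\epsilon_2\prod_jf_j^{[-b_{jk}]_+},\qquad\epsilon_1,\epsilon_2\in\Upsilon .$$
*Suppose $f'$ becomes regular on $\mathcal X_{\mathbb C}$ after multiplication by a monomial in the $f_j$ with $j\ne k$. Then $f'\in\Upsilon x_k'$.*

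*Proof.* By (S2), $f'/x_k'$ is Laurent in the mutated cluster. It is also a ratio of two binomials in the same two mutable monomials, with coefficients in $\Upsilon$. These monomials are distinct, since $k$ is not isolated. So the binomials are proportional. ∎

To a gap in a strip, attach the pairings of its top and bottom flags. Suppose the two flags on the short side of a thin triangle are consecutive in a lift of the boundary chain.

When we push this thin triangle, each shuffle satisfies the exchange relation with monomials (1), up to coefficients in $\Upsilon$. This is the identity [FZ1, Theorem 1.17]
$$\Delta_{u\varpi_i,\varpi_i}\Delta_{us_i\varpi_i,s_i\varpi_i}-\Delta_{us_i\varpi_i,\varpi_i}\Delta_{u\varpi_i,s_i\varpi_i}=\prod_{j\ne i}\Delta_{u\varpi_j,\varpi_j}^{-c_{ji}},\qquad u=w_0s_i .$$

The new pairing is regular once the base variables are inverted. Likewise, the variables arising in a change of apex are regular once the side variables are inverted, by (S2) for a triangle. So Lemma 6 shows that pushing produces clusters consisting of these functions, up to $\Upsilon$.

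Write the word of the boundary triangle as $(\mathbf j,\mathbf k)$, where every level occurs in $\mathbf k$. Regard $\mathbf j$ as a strip and $\mathbf k$ as a fan. The short sides of the strip run from $F$ to a flag $F'$.

Push the strip successively through the corners at the marked point, including the apex of the fan $\mathbf k$. Each passage replaces the flag at that corner by the corresponding translate of $F'$. The strip finally reaches the other end of the base. The boundary word is then $(\mathbf k,\mathbf j)$, running from $F'$ to $zF'$. We call this *rotating* $\mathbf j$.

**Lemma 7.** *If $i\ne i^*$, then $u_i:=\Delta_{\varpi_i,s_i\varpi_i}(n)$ lies in $\mathscr A$.*

*Proof.* Since $\ell(s_iw_0s_i)=\ell(w_0)-2$, some reduced word of $w_0$ begins and ends with $i$. Rotate its first letter. The word now ends in $i\,i$. Its last three flags are $\overline{w_0s_i}N$, $zN$ and $z\bar s_iN$, up to $T(\Upsilon)$.

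Let $f_a,f_k,f_{a'}$ be their pairings of level $i$ with the apex. The relation $n\bar s_iv_{\varpi_i}=\bar s_iv_{\varpi_i}+u_iv_{\varpi_i}$ gives
$$f_ku_i=\epsilon_1f_a+\epsilon_2f_{a'},\qquad \epsilon_1,\epsilon_2\in\Upsilon.$$
The only mutable neighbours of $k$ are $a$ and $a'$, with opposite arrows. So Lemma 6 applies. ∎

Let $J=\{i,i^*\}$ be an orbit of $*$. Put $\zeta=w_Jw_0=w_0w_J$. Let $L_J$ be the derived Levi subgroup, and let $N^J$ be the unipotent radical of the standard parabolic $P_J$. Write $n=n_Jn'$ with $n_J\in N\cap L_J$ and $n'\in N^J$. Define
$$y=\bar w_0tn_J,\qquad\sigma=y(\bar\zeta t)^{-1},\qquad R_J(\rho)=\sigma^{-1}\rho\,\sigma .$$

Since $\bar\zeta$ normalizes $N\cap L_J$, we have $\sigma=\bar w_Jn_1$ with $n_1\in N\cap L_J$. Also
$$\sigma^{-1}z\sigma\in\bar w_0\,w_J(t)\,n_1N^J .$$
So $R_J(\rho)$ lies in $\mathcal X$, and $\sigma$ can be read off from it. Hence $R_J$ is an automorphism of $\mathcal X$ over $\mathbb Z$, and it preserves $\Upsilon$.

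Geometrically, $R_J$ keeps the local system and replaces $F=N$ by $\bar w_JN$. It is a form of the boundary braid action of [GS].

**Lemma 8.** $R_J^*\mathscr A=\mathscr A$.

*Proof.* If $J\ne I$, then $\zeta$ makes the highest root negative, so every level occurs in its reduced words. Rotating a reduced word of $w_J$ gives a cluster that agrees, up to $\Upsilon$, with the pullback by $R_J$ of a cluster of a triangulation. The principal parts also agree.

If $J=I$, the same conclusion holds. In that case $R_J$ is the boundary Dehn twist, composed with a rescaling of the decoration by an element of $T(\Upsilon)$.

Lemma 6 extends this agreement to all mutations. ∎

Let $\mathscr A_0\subset\mathbb Z[\mathcal X]$ be generated by $\Upsilon$, the minors in (F), the $u_i$ with $i\ne i^*$, and all their translates under the group generated by the $R_J$. By (F) and Lemmas 7 and 8, $\mathscr A_0$ maps into $\mathscr A$.

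### 7.3. An integrality theorem

Let $K$ be a valued field with valuation ring $\mathfrak o$. We use the following facts.

**(M)** If $\gamma\in G(\mathfrak o)$, then for some $w$ all the $\Delta_{w\varpi_j,\varpi_j}(\gamma)$ are units. If $\gamma\in G(K)$ and all the $\Delta_{w\varpi_j,\varpi_j}(\gamma)$ lie in $\mathfrak o$, then every $\gamma v_{\varpi_j}$ is an integral vector.

The first follows from the Bruhat decomposition over the residue field. The second follows from the first and the Iwasawa decomposition $G(K)=G(\mathfrak o)B(K)$.

Call $\rho\in\mathcal X(K)$ *good* if $\mathscr A_0$ takes values in $\mathfrak o$ at $\rho$. The maps $R_J^{\pm1}$ preserve good points, and at a good point $t\in T(\mathfrak o)$.

**Proposition 9.** *If the valuation has rank one, every good point lies in $\mathcal X(\mathfrak o)$.*

*Proof.* We may assume $K$ is algebraically closed. Steps 1–3 show that $n_J$ is integral for every orbit $J$.

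If $J$ has type $A_1\times A_1$, the coordinates of $n_J$ are $u_i$ and $u_{i^*}$, which are integral. Otherwise $L_J$ is $SL_2$ or $SL_3$. Only the top right entry $x$ of $n_J$ can then fail to be integral. Suppose that $|x|>1$.

*Step 1: iterating $R_J$.* The element $\zeta$ fixes the simple roots in $J$, so $\bar\zeta$ centralizes $L_J$. Write $t=t_0t_1$ in $T(\mathfrak o)$, where $t_0$ centralizes $L_J$ and $t_1\in L_J$. Then
$$y=\bar\zeta t_0\,y_1,\qquad y_1=\bar w_Jt_1n_J\in L_J.$$

For $k\in\mathbb Z$, write $R_J^k\rho=f_k^{-1}\rho f_k$, where $f_0=1$ and $f_{k+1}=f_k\,\sigma(R_J^k\rho)$. The element $y$ attached to $R_J^k\rho$ is $f_k^{-1}yf_k$. Hence $f_{k+1}\in yf_k\bar\zeta^{-1}T(\mathfrak o)$, and so $f_k\in y_1^kT(\mathfrak o)$.

The matrix $y_1$ is an antidiagonal matrix of units times $n_J$. Its trace has absolute value $|x|$. For $SL_3$, so does the sum of its principal $2\times2$ minors. Its eigenvalues therefore have absolute values $|x|,|x|^{-1}$, or $|x|,1,|x|^{-1}$.

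Thus $y_1=\ell d\ell^{-1}$, with $\ell,d\in L_J$ and $d\in\theta^\vee(x)T(\mathfrak o)$. Here $\theta$ is the highest root of $J$.

Put $\gamma'=\ell^{-1}\gamma\ell$. By (M), for every $\gamma\in S$ and $j\in I$,
$$\{d^{-k}\gamma'd^k\ell^{-1}v_{\varpi_j}:k\in\mathbb Z\}\ \text{ is bounded.}\tag{6}$$

*Step 2: for $\gamma\in S$, we have $\gamma'\in ZN^J$, where $Z$ is the centralizer of $\theta^\vee$.* For $j\notin J$, the vector $v_{\varpi_j}$ is fixed by $L_J$. So (6) says that $\gamma'v_{\varpi_j}$ has $\theta^\vee$-weight zero. In particular, $\gamma'P_J$ is fixed by $\theta^\vee$.

By the Bruhat decomposition, $\gamma'\in Z\bar wP_J$, where $\langle\theta^\vee,w\varpi_j\rangle=0$ for all $j\notin J$. Thus $w^{-1}\theta$ is a root of $L_J$. Since $W_J$ is transitive on these roots, we may assume $w\theta=\theta$. So
$$\gamma'=\kappa\,\ell_1r,\qquad\kappa\in Z,\quad \ell_1\in L_J,\quad r\in N^J.$$

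The elements $d^{-k}\kappa^{\pm1}d^k$ are bounded. So for $j\in J$, the vectors $d^{-k}\ell_1d^k\ell^{-1}v_{\varpi_j}$ are bounded. They lie in the standard representation of $L_J$ or in its dual.

The first and last coordinates of $\ell^{-1}v_{\varpi_j}$ are nonzero. Indeed, $y_1$ maps the first basis line to the last. An eigencovector of $y_1$ that kills the first therefore kills the last. It must then be the middle covector, whose eigenvalue is a unit.

The eigenvalues of $d$ have distinct absolute values. So boundedness forces $\ell_1$ to preserve the first and last basis lines, in both representations. Thus $\ell_1$ is diagonal, which proves the claim.

*Step 3: the contradiction.* Let $\varphi=\Delta_{\theta,\theta}$ be the diagonal matrix coefficient at the extremal weight $\theta$. The group $Z$ preserves the corresponding extremal line and its dual line, and $\varphi=1$ on $N$. Hence $\varphi$ is nonzero on $ZN$, and
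$$\varphi(ab^{-1})=\varphi(a)/\varphi(b)\qquad(a,b\in ZN).$$

We have $z'\in\bar\zeta t_0d\,N^J$. So $z'\in ZN$ and $|\varphi(z')|=|x|^2>1$.

All the suffixes $h_k=(c_{k+1}\cdots c_{4g})'$, for $0\le k\le4g$, now lie in $ZN$. Since $c_k'=h_{k-1}h_k^{-1}$, we get
$$\varphi(c_k')=\frac{\varphi(h_{k-1})}{\varphi(h_k)}=\varphi\big((c_k')^{-1}\big)^{-1}.$$
So $\varphi(z')=\prod_k\varphi(c_k')=1$, because the $c_k$ occur in inverse pairs. This is a contradiction.

*Step 4: conclusion.* We have shown that $\sigma\in G(\mathfrak o)$ at every good point, for every $J$. Write $w_0=w_{J_1}\cdots w_{J_m}$, where the $J_p$ are orbits of $*$ and the lengths add. Apply $R_{J_1},\dots,R_{J_m}$ in turn.

A chain of flags of given reduced type between two generic flags is unique. So the flag at the marked point moves through $w_{J_1}B$, $w_{J_1}w_{J_2}B,\dots,w_0B$. We obtain $f\in G(\mathfrak o)$ such that $fB=w_0B$ and $f^{-1}\rho f$ is good.

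By (M), each $\gamma\in S$ therefore maps both the highest and the lowest weight vectors of all fundamental representations to integral vectors.

Write $\gamma=\gamma_0\tau\nu$, with $\gamma_0\in G(\mathfrak o)$, $\tau\in T(K)$ and $\nu\in N(K)$. The highest vectors give $\varpi_j(\tau)\in\mathfrak o$, and the lowest vectors give $\varpi_j(\tau)^{-1}\in\mathfrak o$. Hence every $\nu v_{w_0\varpi_j}$ is integral. The coordinates of these vectors generate $\mathbb Z[N]$, so $\nu\in N(\mathfrak o)$.

Thus $S\subset G(\mathfrak o)$. By (5), also $z\in G(\mathfrak o)$. These elements generate $\pi_1(\Sigma)$, so $\rho\in\mathcal X(\mathfrak o)$. ∎

### 7.4. End of the proof

Take $\gamma=c_1\in S$, and put $m_w=\prod_j\Delta_{w\varpi_j,\varpi_j}(\gamma)\in\mathscr A$. We claim that the $m_w$ generate the unit ideal of $\mathscr A$.

Suppose they lie in a maximal ideal $\mathfrak m$. Choose a valuation ring $\mathfrak o_0$ of the function field $\mathbb Q(\mathcal X)$ that dominates $\mathscr A_{\mathfrak m}$. It has finite rank, so its overrings form a finite chain
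$$\mathfrak o_0\subset\mathfrak o_1\subset\dots\subset\mathfrak o_s=\mathbb Q(\mathcal X).$$

Suppose the generic point $\rho$ lies in $\mathcal X(\mathfrak o_{p+1})$. The ring $\mathfrak o_p$ induces a rank one valuation on the residue field of $\mathfrak o_{p+1}$, and the reduction of $\rho$ is good for it. By Proposition 9, $\rho\in\mathcal X(\mathfrak o_p)$.

Descending from $p=s-1$ gives $\gamma\in G(\mathfrak o_0)$. By (M), some $m_w$ is a unit of $\mathfrak o_0$. This contradicts $m_w\in\mathfrak m$ and proves the claim.

Removing the triangle $(F,zF,\gamma F)$ from $\Sigma$ leaves a connected surface $\Sigma'$ with two boundary intervals. Give $\Sigma'$ the triangulation of Proposition 5.

By (F), each $m_w$ is, up to $\Upsilon$, the product of the variables in a gap of the removed triangle. Freezing that gap gives the principal part of a striped version of the triangulation of $\Sigma'$. By Proposition 5 and Lemma 1(a), every $m_w$ is locally nilpotent on $\mathscr U/\mathscr A$.

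Since the $m_w$ generate the unit ideal, $\mathscr U/\mathscr A=0$. ∎
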